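\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\newtheorem{propt}[thm]{Properties}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\MM}{\mathbb M}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Fundamental group and homotopy type in arbitrary o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

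\begin{abstract}
We prove that, in any o-minimal structure, every definable set has a finite cover by open definable subsets which are contractible in the sense of sheaf theory. It follows that every definable space has the homotopy type of a finite CW complex. This homotopy type is unchanged in elementary extensions and o-minimal expansions, takes finitely many values in a definable family, and is the usual one over the real line. In particular we obtain a finitely presented fundamental group, universal locally definable covering maps and the monodromy equivalence. Dinis, Edmundo and Mamino developed the theory of the fundamental group for manifolds in structures with definable Skolem functions. We remove both hypotheses, and show by an example that definable paths no longer suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $\MM=(M,<,\ldots)$ be an o-minimal structure on a dense linear order without endpoints. Nothing else will be assumed about $\MM$. We want to attach to the objects definable in $\MM$ a fundamental group, and indeed a whole homotopy type, with the expected finiteness and invariance properties. As the order topology is often totally disconnected, this has to be done by definable means.

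When $\MM$ expands a real closed field the triangulation theorem is available, and definable homotopy theory is well understood \cite{DK,BO,BaO}. For the fundamental group one has: (i) finite generation for definable objects; (ii) invariance under elementary extensions and o-minimal expansions; (iii) agreement with the topological group over $\RR$. When $\MM$ expands an ordered group, Edmundo, Eleftheriou and Prelli \cite{EEP} proved these for locally definable manifolds, together with: (iv) existence of universal locally definable covering maps; (v) the monodromy equivalence for locally constant sheaves.

The most general result we know is due to Dinis, Edmundo and Mamino \cite{DEM}. They establish (i)--(v) for locally definable manifolds when $\MM$ has definable Skolem functions, using the fundamental group defined by paths in \cite{EMPRT}. Their main theorem \cite[Properties 3.1]{DEM} provides definable path connectedness, lifting of paths and homotopies, and admissible covers by simply connected open sets. They leave open whether any of the theory survives without Skolem functions. That hypothesis is a real restriction: by \cite{DE} it forces all but finitely many points of $M$ to lie in definable group-intervals.

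In higher degrees and without a field, the earlier finiteness and invariance theorems known to us concern sheaf cohomology and involve compactness. They cover closed and bounded sets in expansions of groups \cite{BF}, definably compact spaces in such structures and definably compact groups in any structure \cite{EP}, and cohomology with definably compact supports, also over a group with a point at infinity \cite{EP,CEY}.

In this paper we treat all locally definable spaces, possibly singular, in all o-minimal structures. Our main technical result is Properties \ref{main}: every definable family is piecewise locally acyclic, and so every locally definable space $X$ has arbitrarily fine admissible covers by contractible open definable sets. From it we obtain a CW complex $|X|$, functorial up to homotopy, with the following properties (Theorems \ref{type} and \ref{real}):
\begin{itemize}
\item if $X$ is definable, then $|X|$ is homotopy equivalent to a finite complex;
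\item $|X|$ is invariant under elementary extensions and o-minimal expansions;
\item finitely many homotopy types occur in a definable family;
\item if $(M,<)=(\RR,<)$, then $|X|$ is the weak homotopy type of $X$.
\end{itemize}
The group $\pi_1|X|$ satisfies (i)--(v), with finite presentation in (i), and it is the group of \cite{DEM} under the hypotheses of that paper (Subsection \ref{ss:mono}). Finiteness and invariance of cohomology follow for all definable spaces (Corollary \ref{coh}).

Contractibility is meant in the sense of sheaves, and we do not claim that definable contractions exist. Some such change is unavoidable. Example \ref{example} gives a cell which is not definably path connected, and a nontrivial covering of a connected open set which no definable loop detects.

The space $|X|$ is the shape of the o-minimal spectrum, in the sense of Artin--Mazur and Lurie \cite{AM,HTT,HA}. The induction that reduces Properties \ref{main} to finitely many points in each fibre is modelled on Deligne's proof of generic base change \cite{De}. The new geometric ingredient is Lemma \ref{anchor}, which replaces curve selection. It handles those finitely many points, and it also yields Theorem \ref{convex}, our substitute for the covers by open cells of \cite{Wi} and \cite[Theorem 2.2]{EMPRT}.

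\section{Preliminaries}

Definable means definable with parameters. We use monotonicity, cell decomposition and dimension freely \cite[Chapters 3, 4]{vdD}. An \emph{extension} of $\MM$ is an o-minimal expansion $\NN$ of an elementary extension of $\MM$. \emph{Component} means definably connected component. By cell decomposition, the components of the members of a definable family form a definable family, and the same formulas define them in every extension.

For $u,v\in M^k$ let $[u,v]$ be the closed box with opposite corners $u$ and $v$; some of its sides may be points. An \emph{open box} is a product of bounded open intervals.

\begin{fact}\label{box}
If an open definable set $O$ contains a closed box, then it contains an open box containing that closed box. Hence coordinate projections of closed and bounded definable sets are closed, and such a set, if nonempty, has a lexicographically least point.
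\end{fact}

To see this, use induction on the number of sides which are not points. If $[a,b]$ is such a side, take the supremum of the $s$ for which the part of the box over $[a,s]$ lies in an open box inside $O$. The induction hypothesis, applied to the slice at this supremum, shows that it equals $b$ and is attained.

\subsection{Locally definable spaces and covering maps}

A \emph{locally definable space} is a set $X=\bigcup_iU_i$ with bijections from the \emph{charts} $U_i$ onto definable sets, such that each $U_i\cap U_j$ corresponds to an open definable subset and the transition maps are definable homeomorphisms. It is \emph{definable} if finitely many charts cover it, and a \emph{manifold} if the charts correspond to open subsets of some $M^n$. A subset is \emph{definable} if it lies in finitely many charts and is definable in each. A map is \emph{locally definable} if it restricts to a definable map, with definable image, on each definable subset. Maps between spaces are understood to be continuous and locally definable.

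A cover of $X$ by open definable subsets is \emph{admissible} if each chart is covered by finitely many of its members. A surjective map $Y\to X$ is a \emph{locally definable covering map} if, for some admissible cover, the preimage of each member $U$ is a disjoint union of open definable sets mapped homeomorphically onto $U$. For manifolds these are the notions of \cite{DEM}.

The \emph{o-minimal spectrum} $\widetilde X$ of a definable set $X$ is the set of types over $M$ concentrated on $X$, with the topology generated by the $\widetilde U$ for $U$ open and definable \cite{EJP}. It is a spectral space, and it is connected if $X$ is definably connected. Its Krull dimension is finite: a proper specialization of a type has smaller dimension, because $\dim(\cl A\setminus A)<\dim A$. For a locally definable space one glues the spectra of the charts. Admissible covers of $X$ then correspond to covers of $\widetilde X$ by quasi-compact open sets. For an extension $\NN$, restriction of types is a continuous map $\widetilde{X(\NN)}\to\widetilde X$.

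\subsection{Sheaves of spaces and acyclic maps}

We use the language of \cite{HTT}. Coefficients $K$ are homotopy types, and limits and colimits are homotopy limits and colimits. A \emph{sheaf on $X$} is a sheaf of homotopy types on $\widetilde X$. We write $\Gamma(U,G)$ or $G(U)$ for its sections over $\widetilde U$, and $K$ for the constant sheaf with value $K$. The sheaf represented by $U$ is $h_U$; its stalks are a point on $\widetilde U$ and empty elsewhere. Given sets $V_1,\dots,V_m$, we put $V_S=\bigcap_{i\in S}V_i$ for nonempty $S\subseteq\{1,\dots,m\}$.

\begin{fact}\label{sheaves}
Let $X$ be a definable set.
\begin{enumerate}
\item A map of sheaves which is an equivalence on all stalks is an equivalence. This holds on every spectral space of finite Krull dimension, by \cite[Theorem 3.12]{CM} and \cite[7.2.1.12]{HTT}.
\item Sheaves are the contravariant functors on open definable subsets with $G(\emptyset)\simeq *$ and $G(U\cup V)\simeq G(U)\times_{G(U\cap V)}G(V)$ \cite[7.3.5.2]{HTT}. Hence $\Gamma(U,-)$ commutes with filtered colimits, and the $h_U$ are compact generators.
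\item Let $\cB$ be a family of open definable subsets, closed under intersections, such that every open definable subset is a finite union of members of $\cB$. A contravariant functor $G$ on $\cB$ extends to a sheaf if $G(V)\simeq\lim_SG(V_S)$ whenever $V=V_1\cup\dots\cup V_m$ in $\cB$ \cite[1.1.4.4]{SAG}.
\end{enumerate}
\end{fact}

Part (1) is local, so it holds on locally definable spaces too. It has the following consequence.

\begin{nrmk}\label{basis}
Let $(W_V)_{V\in\cV}$ be an order preserving family of open definable subsets of $X$, indexed by a poset. Suppose that for each $r\in\widetilde X$ the set $\{V:r\in\widetilde{W_V}\}$ is nonempty and downward directed. Then $\colim_Vh_{W_V}$ has contractible stalks. So $\Gamma(X,G)\simeq\lim_V\Gamma(W_V,G)$ for every sheaf $G$.
\end{nrmk}

If there is a homotopy type $|X|$ with $\Gamma(X,K)\simeq\Map(|X|,K)$ naturally in $K$, we call it the \emph{homotopy type of $X$}. It is unique and functorial by Yoneda's lemma. A map is a \emph{shape equivalence} if it induces equivalences on $\Gamma(-,K)$ for all $K$.

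\begin{defn}
Let $f:X\to T$ be a map of definable sets. A \emph{base change} of $f$ is the projection $f':X(\NN)\times_{T(\NN)}T'\to T'$, where $\NN$ is an extension and $T'\to T(\NN)$ is a map of $\NN$-definable sets.
\begin{itemize}
\item $f$ is \emph{acyclic} if $G\to f'_*f'^*G$ is an equivalence for every base change $f'$ and every sheaf $G$ on $T'$. The set $X$ is \emph{contractible} if its map to a point is acyclic.
\item An open definable $V\subseteq X$ is \emph{basic} for $f$ if $f(V)$ is open in $T$ and $V\to f(V)$ is acyclic.
\item $f$ is \emph{locally acyclic} if, for every base change $f'$, every open $\NN$-definable subset of its domain is a finite union of sets which are basic for $f'$.
\end{itemize}
\end{defn}

\begin{nrmk}\label{formal}
Acyclic maps are shape equivalences, and are stable under composition and base change. Local acyclicity is stable under base change and under restriction to open definable subsets of $X$, and it can be checked on a finite open definable cover of $X$. It is also stable under composition. Indeed, given $X\xrightarrow{f}T\xrightarrow{g}S$, cover a set by $f$-basic sets $V$ and each $f(V)$ by $g$-basic sets $V'$. Then the sets $V\cap f^{-1}(V')$ are basic for $g\circ f$.
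\end{nrmk}

\section{Main results}

\subsection{The main properties}

This subsection is devoted to the proof of the following.

\begin{propt}\label{main}
In every o-minimal structure:
\begin{itemize}
\item[(L1)] If $X\subseteq T\times M^n$ is definable, then $T$ has a finite partition into definable sets over each of which the projection $X\to T$ is locally acyclic.
\item[(L2)] Every admissible cover of a locally definable space is refined by an admissible cover by contractible open definable subsets.
\end{itemize}
\end{propt}

We begin with the substitute for curve selection. Fix $o\in M^k$ and a definable $Q\subseteq M^k$. Say that $v\in Q$ is \emph{anchored in $Q$} (at $o$) if $o$ lies in the closure of the component of $v$ in $Q\cap[o,v]$.

\begin{lem}\label{anchor}
All points of $Q$ in some neighbourhood of $o$ are anchored in $Q$.
\end{lem}

\begin{proof}
The points which are not anchored form a definable set, and a point anchored in a subset of $Q$ is anchored in $Q$. So it is enough to prove:
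\begin{equation}\tag{$*$}
\text{if $o\in\cl Q$, then some point of $Q$ is anchored in $Q$.}
\end{equation}
We use induction on $k$, the case $k=0$ being trivial. Passing to a subset, we may assume that each coordinate $v_i$ is always greater than, always equal to, or always less than $o_i$ on $Q$. Constant coordinates can be deleted, and we may read any axis in the reverse order. So assume $v_i>o_i$ on $Q$ for all $i$.

We first find a curve in $\cl Q$. Put $Z_S=\{v\in\cl Q:v_i=o_i\text{ for }i\in S\}$, and take $S$ maximal such that $o$ is not isolated in $Z_S$. Choose $l\notin S$ and a point $e$ with all $e_i>o_i$ and $Z_{S\cup\{l\}}\cap[o,e]=\{o\}$. On $Z_S\cap[o,e]$ the coordinate $v_l$ takes every value in some interval $(o_l,t_0]$. Let $c(t)$ be the lexicographically least point of this set with $v_l=t$. As $t\to o_l$, the limit of $c(t)$ exists and lies in $Z_{S\cup\{l\}}\cap[o,e]$, so it is $o$. After decreasing $t_0$, the curve $c$ is continuous and each $c_i$ is either constantly $o_i$ or strictly increasing.

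Let $P$ be the set of indices of the second kind. On the open set where $o_i<v_i<c_i(t_0)$ for all $i\in P$, define $\rho(v)=\min_{i\in P}c_i^{-1}(v_i)$. For $v\in Q$ in this set we have $v_i\ge c_i(\rho(v))$ for all $i$, with equality on a nonempty set of indices $\sigma(v)\subseteq P$. We may replace $Q$ by a subset on which $\sigma(v)=\sigma$ is constant and whose closure still contains $c(t)$ for all $t$ near $o_l$. Fix $j\in\sigma$ and reparametrize $c$ so that $c_j(t)=t$. Then for all $v\in Q$,
\begin{equation}\label{eq:curve}
v_i=c_i(v_j)\quad(i\in\sigma),\qquad v_i>c_i(v_j)\quad(i\notin\sigma).
\end{equation}

Since $(*)$ is first order, we may look for the point in an $|M|^+$-saturated elementary extension. There take $t>o_j$ smaller than every element of $M$ above $o_j$. No $s\in(o_j,t]$ belongs to $M$. So there are arbitrarily small open boxes $\beta\ni c(s)$ with $s\notin\dcl(M\beta)$: choose the endpoints of the sides independent over $Ms$ and use exchange. For such $\beta$, every $M\beta$-definable property of $s$ holds on a neighbourhood of $s$.

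Put $Q_s=Q\cap\{v_j=s\}$. We have $c(t)\in\cl Q_t$. Otherwise a box $\beta$ as above would miss $Q_t$, hence $Q_s$ for all $s$ near $t$, contradicting $c(t)\in\cl Q$. By induction there is $\alpha\in Q_t$ anchored in $Q_t$ at $c(t)$. Let $D$ be the component of $\alpha$ in $Q\cap[o,\alpha]$. Since $[c(t),\alpha]\subseteq[o,\alpha]$, we have $c(t)\in\cl D$. Let
\[
s=\inf\{s'\in(o_j,t]:c(s')\in\cl D\}.
\]
It remains to show that $s=o_j$, for then $o\in\cl D$.

Suppose $s>o_j$, so that $c(s)\in\cl D$. For $i\notin\sigma$ we have $c_i(s)\le c_i(t)<\alpha_i$. Choose $\beta\ni c(s)$ as above, so small that $v_i<\alpha_i$ on $\beta$ for these $i$. Decompose $Q\cap\beta$ into $M\beta$-definable cells, taking $v_j$ as the first coordinate. One of the cells, $C$, satisfies $c(s)\in\cl(C\cap D)$. The set $C'=C\cap\{v_j\le t\}$ is definably connected, meets $D$, and lies in $Q\cap[o,\alpha]$ by \eqref{eq:curve}. Thus $C'\subseteq D$. But $c(s')\in\cl C$ for all $s'$ near $s$. For $s'<s$ near $s$ this gives $c(s')\in\cl C'\subseteq\cl D$, a contradiction.
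\end{proof}

Below $\pi$ denotes the projection forgetting the last coordinate. A set has \emph{convex fibres} if each of its fibres under $\pi$ is convex, possibly empty.

\begin{thm}\label{convex}
Every open definable $O\subseteq M^{n+1}$ is a finite union of open definable sets with convex fibres.
\end{thm}

\begin{proof}
We show by induction on $d=\dim\pi(A)$ that each definable $A\subseteq O$ is covered by finitely many open definable subsets of $O$ with convex fibres. We may assume that $A$ is a cell. After permuting the first $n$ coordinates, $\pi(A)=\{(u,g(u)):u\in E\}$ with $E\subseteq M^d$ an open cell and $g$ continuous. If $A$ is given by $y=h(u)$, then
\[
\{(u,v,y):u\in E,\ \{(u,v)\}\times[h(u),y]\subseteq O\}
\]
is open by Fact \ref{box}, has convex fibres and contains $A$. So let $A$ be given by $h_1(u)<y<h_2(u)$, and put
\[
W=\{(u,v,y):u\in E,\ h_1(u)<y<h_2(u),\ \{u\}\times[g(u),v]\times\{y\}\subseteq O\}.
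\]
Then $A\subseteq W\subseteq O$, and $W$ is open by Fact \ref{box}. Let $R$ be the set of $(u,v)$ for which the fibre $W_{u,v}$ is not convex.

We claim that $g(u)\notin\cl(R_u)$ for every $u\in E$. Suppose this fails for some $u$. For $v\in R_u$ let $a(v)$ be the right endpoint of the first component of $W_{u,v}$. It is not in $W_{u,v}$, but lies between two points of $W_{u,v}$. Choose a definable $Q\subseteq R_u$ on which $a$ is continuous and with $g(u)\in\cl Q$. By Lemma \ref{anchor} there is $v\in Q$ whose component $D$ in $Q\cap[g(u),v]$ has $g(u)$ in its closure.

Take $y_1<a(v)<y_2$ with $y_1,y_2\in W_{u,v}$. For $w\in D$ we have $[g(u),w]\subseteq[g(u),v]$, so $y_1,y_2\in W_{u,w}$ and $a(w)\ne y_1,y_2$. As $D$ is definably connected, $a(D)\subseteq(y_1,y_2)$. On the other hand $\{(u,g(u))\}\times[y_1,y_2]\subseteq A\subseteq W$. By Fact \ref{box}, $[y_1,y_2]\subseteq W_{u,w}$ for all $w$ near $g(u)$. Taking such a $w$ in $D$ contradicts $a(w)\notin W_{u,w}$, and the claim follows.

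Consider the definable set of pairs $(u,\beta)$, where $\beta$ is an open box containing $g(u)$ and missing $R_u$. By the claim its fibre over each $u\in E$ has nonempty interior. By cell decomposition it has an interior point over each $u$ outside a set of dimension less than $d$, and for these $u$ we get $(u,g(u))\notin\cl R$. So the open set $W\setminus\pi^{-1}(\cl R)$ has convex fibres and covers $A$ except over a set of dimension less than $d$. The induction hypothesis covers the rest.
\end{proof}

\begin{lem}\label{VB}
Let $T$ be a definable set. Every open definable $V\subseteq T\times M$ with convex fibres is basic for $\pi$. Consequently $T\times M\to T$ is locally acyclic, and cells are contractible.
\end{lem}

\begin{proof}
Let $\cB$ be the family of all such $V$. It is closed under intersections. Every open definable subset of $T\times M$ is the trace of an open definable subset of the ambient space, so it is a finite union of members of $\cB$ by Theorem \ref{convex}. The hypothesis on $V$ is preserved by base change and $\pi(V)$ is open. So it suffices to show that $G(\pi V)\to\Gamma(V,\pi^*G)$ is an equivalence for all $V\in\cB$ and all sheaves $G$ on $T$.

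Let $V=V_1\cup\dots\cup V_m$ in $\cB$, and consider $\colim_Sh_{\pi V_S}\to h_{\pi V}$. Let $q\in\widetilde T$ be realized by $a$ in an elementary extension. The stalk of the source at $q$ is the nerve of the cover of the interval $V_a$ by the open intervals $(V_i)_a$. It is empty if $V_a$ is empty. Otherwise it is contractible: move the finitely many endpoints to $\RR$, preserving their order, and apply the nerve theorem. So the map is an equivalence, and $G(\pi V)\simeq\lim_SG(\pi V_S)$.

By Fact \ref{sheaves}(3), $V\mapsto G(\pi V)$ extends to a sheaf $G'$ on $T\times M$, and $\pi_*G'=G$. On the stalk at $r$, the adjoint map $\pi^*G\to G'$ is
\[
G_{\pi(r)}\longrightarrow\colim_{V\in\cB,\ r\in\widetilde V}G(\pi V).
\]
This is an equivalence, since these sets $\pi V$ are cofinal among the neighbourhoods of $\pi(r)$. Thus $\pi^*G\simeq G'$, as required.

The first consequence follows from Theorem \ref{convex}, applied in all extensions. For the second, a cell is definably homeomorphic to an open cell, whose successive projections have convex fibres.
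\end{proof}

Next we attach to a locally acyclic map the sheaf of homotopy types of its fibres. A homotopy type is \emph{finitely dominated} if it is a retract of a finite complex.

\begin{lem}\label{rel}
Let $f:X\to T$ be locally acyclic.
\begin{enumerate}
\item There is a sheaf $\cH(X/T)$ on $T$ with $\Map(\cH(X/T),G)\simeq\Gamma(X,f^*G)$ naturally in $G$. Its formation commutes with base change. In particular, for $t\in T$ the homotopy type $|X_t|$ exists and is the stalk at $t$.
\item There is a finite partition of $T$ into cells on each of which $\cH(X/T)$ is constant, with finitely dominated value.
\item Let $X_1\subseteq X$ be open and definable. Suppose that $(X_1)_t\to X_t$ is a shape equivalence for every point $t$ of $T$ in every elementary extension. Then $\Gamma(X,f^*G)\to\Gamma(X_1,f^*G)$ is an equivalence for every $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\cV$ be the poset of basic subsets of $X$, and put $\cH(X/T)=\colim_{V\in\cV}h_{f(V)}$. Let $f':X'\to T'$ be any base change, and let $V'$ be the pullback of $V$. The family $(V')_{V\in\cV}$ satisfies the hypothesis of Remark \ref{basis}, since every open definable subset of $X$ is a finite union of basic sets. Hence
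\[
\Gamma(X',f'^*G)\simeq\lim_V\Gamma(V',f'^*G)\simeq\lim_VG(f'V')\simeq\Map\bigl(\colim_Vh_{f'V'},G\bigr).
\]
The last colimit is the pullback of $\cH(X/T)$ to $T'$.

(2) The functor $\Gamma(X,f^*-)$ commutes with filtered colimits, so $\cH(X/T)$ is compact. It is therefore obtained from finitely many $h_U$ by finite colimits and retracts. Partition $T$ into cells, each contained in or disjoint from each of these $U$. A cell is contractible, so on it the constant sheaf functor is fully faithful; it also preserves colimits. Thus the constant sheaves with finitely dominated value are closed under finite colimits and retracts.

(3) Restriction is induced by a map $\cH(X_1/T)\to\cH(X/T)$ compatible with base change. Every point of $\widetilde T$ is realized in an elementary extension, so by (1) this map is an equivalence on all stalks.
\end{proof}

The following lemma allows us to add one point to each fibre.

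\begin{lem}\label{point}
Let $X\subseteq T\times M^n$ be definable and contain the graph $Z$ of a continuous definable map $g:T\to M^n$. Suppose that $X^\circ=X\setminus Z$ is locally acyclic over $T$. Then $T$ has a finite definable partition over whose pieces $X$ is locally acyclic.
\end{lem}

\begin{proof}
We may assume $n\ge1$. Identify the open box $\prod_i(a_i,b_i)$ with the point $(a,b)\in M^{2n}$. Put
\[
B=\{(t,\beta):t\in T,\ g(t)\in\beta\},\qquad Y=\{(t,\beta,x):(t,\beta)\in B,\ x\in X^\circ_t\cap\beta\}.
\]
The set $Y$ is open in a base change of $X^\circ$, so it is locally acyclic over $B$. Partition $B$ into cells as in Lemma \ref{rel}(2). If $(t,\beta)$ lies in the cell $Q$, call $\beta$ \emph{good at $t$} if it is anchored in $Q_t$ at $o=(g(t),g(t))$. This condition is definable, by the same formula in every extension. Note that the elements of $B_t\cap[o,\beta]$ are the boxes $\beta'\subseteq\beta$ containing $g(t)$.

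\begin{clm}\label{good}
In any extension, if $\beta'\subseteq\beta$ are good at $t$, then $X^\circ_t\cap\beta'\to X^\circ_t\cap\beta$ is a shape equivalence.
\end{clm}

Let $D$ be the component of $\beta$ in $Q_t\cap[o,\beta]$. The pullback $Y_D$ of $Y$ to $D$ is an open subset of $D\times(X^\circ_t\cap\beta)$. This inclusion induces a map from $\cH(Y_D/D)$, which is constant with a finitely dominated value $F$, to the constant sheaf with value $F'=|X^\circ_t\cap\beta|$. As $F$ is finitely dominated, such a map is a section of the constant sheaf $\Map(F,F')$. So the homotopy class of the map on stalks is locally constant on the connected space $\widetilde D$. At the point $\beta$ it is an equivalence. Hence $X^\circ_t\cap\beta_1\to X^\circ_t\cap\beta$ is a shape equivalence for every $\beta_1\in D$.

The same applies to $\beta'$ and its component $D'$. Since $o$ lies in the closure of both $D$ and $D'$, we can choose $\beta_1\in D$ and $\beta_2\in D'$ with $\beta_2\subseteq\beta_1\subseteq\beta'\subseteq\beta$. The inclusions $\beta_2\subseteq\beta'$ and $\beta_1\subseteq\beta$ induce equivalences. By the two-out-of-six property so does $\beta'\subseteq\beta$. This proves the claim.

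\medskip
Call $\Lambda\subseteq B$ \emph{hereditary} if it is open and definable, and contains with $(t,\beta)$ every $(t,\beta')\in B$ with $\beta'\subseteq\beta$. Let $\Omega_0$ be the set of $(t,\beta)\in B$ such that every box $\beta'\subseteq\beta$ containing $g(t)$ is good at $t$. By Lemma \ref{anchor}, each fibre of $\Omega_0$ over $T$ contains all sufficiently small boxes around $g(t)$, so it has nonempty interior. Take a cell decomposition of $\Omega_0$ and replace $T$ by one of the cells of the induced decomposition. Then the interior $\Omega$ of $\Omega_0$ in $B$ projects onto $T$.

The set $\Omega$ is hereditary. Indeed, let $(t,\beta)\in\Omega$ and $g(t)\in\beta'\subseteq\beta$. If $(t_1,\beta_1)$ is close to $(t,\beta')$, then the smallest box containing $\beta_1\cup\beta$ is close to $\beta$. That box lies in $(\Omega_0)_{t_1}$, and hence so does $\beta_1$.

We show that $X$ is now locally acyclic over $T$. Make any base change, pull back all the above sets, and keep the notation. For any hereditary $\Lambda\subseteq\Omega$, definable in the new structure, define the \emph{tube}
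\[
V(\Lambda)=\{(t,x)\in X:x\in\beta\text{ for some }(t,\beta)\in\Lambda\},
\]
and put $V^\circ(\Lambda)=V(\Lambda)\setminus Z$. A tube is open in $X$. Its image under the projection $f:X\to T$ is the projection of $\Lambda$, which is open.

If $W\subseteq X$ is open and definable, write $W=X\cap W_0$ with $W_0$ open and definable in the ambient space, and put
\[
\Lambda[W]=\{(t,\beta)\in\Lambda:\{t\}\times\cl\beta\subseteq W_0\}.
\]
This is hereditary by Fact \ref{box}, and
\begin{equation}\label{eq:small}
V(\Lambda)\cap W\cap Z\subseteq V(\Lambda[W])\subseteq W.
\end{equation}

\begin{clm}\label{nested}
Let $\Lambda'\subseteq\Lambda\subseteq\Omega$ be hereditary, with the same projection to $T$. Then for every sheaf $G$ on $T$ the restriction maps
\[
\Gamma(V^\circ(\Lambda),f^*G)\to\Gamma(V^\circ(\Lambda'),f^*G),\qquad \Gamma(V(\Lambda),f^*G)\to\Gamma(V(\Lambda'),f^*G)
\]
are equivalences.
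\end{clm}

The open sets $V(\Lambda')$ and $V^\circ(\Lambda)$ cover $V(\Lambda)$ and intersect in $V^\circ(\Lambda')$. So the second assertion follows from the first. By Lemma \ref{rel}(3), the first can be checked on the fibre at a point $t$ of the common projection, in an elementary extension. Choose $\beta_0\in\Lambda'_t$. It is enough to show that $X^\circ_t\cap\beta_0\to V^\circ(\Lambda)_t$ is a shape equivalence, as the same argument applies to $\Lambda'$. Put
\[
E=\{(\beta,x):\beta\in\Lambda_t,\ x\in X^\circ_t\cap\beta\},\qquad E_0=\{(\beta,x)\in E:x\in\beta_0\}.
\]
The set $E$ is locally acyclic over $\Lambda_t$. On fibres over $\Lambda_t$, the inclusion $E_0\subseteq E$ is $X^\circ_t\cap\beta\cap\beta_0\subseteq X^\circ_t\cap\beta$. By Claim \ref{good} and Lemma \ref{rel}(3), $E_0\to E$ is a shape equivalence.

Now project $E$ onto $V^\circ(\Lambda)_t$. It is open in the product of this set with the space of boxes. Its fibre over $x$ consists of the $(a,b)\in\Lambda_t$ with
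\[
a_i<\min(x_i,g_i(t)),\qquad b_i>\max(x_i,g_i(t))\qquad(1\le i\le n).
\]
As $\Lambda$ is hereditary, moving one coordinate towards its bound keeps us in the fibre. The coordinate projections of the fibre inherit this property. So if we forget the $2n$ coordinates one at a time, each step is the projection of an open set with convex fibres onto its image. By Lemma \ref{VB}, $E\to V^\circ(\Lambda)_t$ is acyclic. Hence so is its base change $E_0\to X^\circ_t\cap\beta_0$, and the claim follows.

\begin{clm}\label{basic}
Every tube $V=V(\Lambda)$ is basic for $f$.
\end{clm}

Base changes of tubes are tubes. So it is enough to check that $G\to(f|_V)_*(f|_V)^*G$ is an equivalence at each $q\in\widetilde U$, where $U=f(V)$ and $G$ is a sheaf on $U$. Let $\Lambda'$ range over the downward directed family of hereditary subsets of $\Lambda$ whose projection $U'$ satisfies $q\in\widetilde{U'}$. By Claim \ref{nested},
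\[
\colim_{\Lambda'}\Gamma(V\cap f^{-1}(U'),f^*G)\simeq\colim_{\Lambda'}\Gamma(V(\Lambda'),f^*G).
\]
The left side is the stalk of $(f|_V)_*(f|_V)^*G$ at $q$. By \eqref{eq:small}, the $V(\Lambda')$ form a neighbourhood basis at the point of $\widetilde Z$ over $q$. So the right side is the stalk of $f^*G$ at that point, namely $G_q$. The resulting composite $G_q\to G_q$ is the identity, which proves the claim.

\medskip
Finally, by \eqref{eq:small} every open definable $W\subseteq X$ is the union of $W\cap X^\circ$ and the tube $V(\Omega[W])$. The former is a finite union of basic sets by hypothesis, and the latter is basic.
\end{proof}

\begin{proof}[Proof of Properties \ref{main}]
We prove (L1) by induction on $n$, for all $T$. If $n=0$, partition $T$ into $X$ and $T\setminus X$.

Let $n\ge1$. Apply the induction hypothesis to each of the maps $p_i:X\to T\times M$, $(t,x)\mapsto(t,x_i)$. Refine the resulting partitions to a cell decomposition, and replace $T$ by one of the cells below it. We obtain continuous definable functions $\xi_1<\dots<\xi_m$ on $T$ such that every $p_i$ is locally acyclic over each of the open bands into which their graphs cut $T\times M$. The bands are locally acyclic over $T$ by Lemma \ref{VB}. By Remark \ref{formal}, the open set
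\[
X^\circ=\{(t,x)\in X:x_i\notin\{\xi_1(t),\dots,\xi_m(t)\}\text{ for some }i\}
\]
is locally acyclic over $T$.

Its complement in $X$ lies in the union of the graphs of the maps $(\xi_{j_1},\dots,\xi_{j_n})$. These graphs are closed and pairwise disjoint. After partitioning $T$ again, each is contained in $X$ or disjoint from it. For each graph $Z\subseteq X$ the set $X^\circ\cup Z$ is open in $X$, and Lemma \ref{point} applies to it. Take a common refinement of the partitions so obtained. Over each piece, $X$ is a finite union of open subsets which are locally acyclic. This proves (L1).

When $T$ is a point, (L1) says that every open definable subset of a definable set is a finite union of contractible open definable sets. Applying this in each chart gives (L2).
\end{proof}

\subsection{Homotopy types and fundamental groups}

For a locally definable space $X$, let $\cV(X)$ be the poset of contractible open definable subsets of $X$ which lie in a chart.

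\begin{thm}\label{type}
Every locally definable space $X$ has a homotopy type $|X|$, namely the nerve of $\cV(X)$. Moreover:
\begin{enumerate}
\item For every extension $\NN$, the natural map $|X(\NN)|\to|X|$ is an equivalence.
\item If $X$ is definable, then $|X|$ is homotopy equivalent to a finite CW complex.
\item If $X\subseteq T\times M^n$ is definable, there are a finite partition of $T$ into cells $C$ and finite complexes $F_C$ such that $|X\cap(A\times M^n)|\simeq|A|\times F_C$ for every definable $A\subseteq C$. In particular $|X_t|\simeq F_C$ for all $t\in C$.
\end{enumerate}
\end{thm}

\begin{proof}
By (L2), the family $(V(\NN))_{V\in\cV(X)}$ satisfies the hypothesis of Remark \ref{basis} in $X(\NN)$, for every extension $\NN$, including $\MM$. As each $V$ is contractible, $\Gamma(X(\NN),K)\simeq\lim_{\cV(X)}K$. This is the space of maps from the nerve of $\cV(X)$ to $K$, which proves the first assertion and (1).

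(2) We may assume that $X$, and hence $|X|$, is connected. Cover $X$ by $V_1,\dots,V_m\in\cV(X)$. The sheaf condition gives $|X|\simeq\colim_S|V_S|$. Each $|V_S|$ is finitely dominated by (L1) and Lemma \ref{rel}(2), so $|X|$ is too. Let $\Pi=\pi_1|X|$. By Wall's theorem \cite{Wall}, $|X|$ is equivalent to a finite complex if the chain complex of its universal cover has trivial class in $\widetilde K_0(\ZZ[\Pi])$.

Each map $|V_S|\to|X|$ factors through some $|V_i|\simeq *$. So that chain complex is a finite colimit of complexes equivalent to $C_*(|V_S|;\ZZ)\otimes\ZZ[\Pi]$. Each $C_*(|V_S|;\ZZ)$ is perfect over $\ZZ$, hence equivalent to a bounded complex of finitely generated free groups. The class therefore vanishes.

(3) By (L1) and Lemma \ref{rel}, partition $T$ into cells $C$ over which $X$ is locally acyclic and the sheaf $\cH$ is constant, with value $F_C$. This value is the homotopy type of a fibre, so it is finite by (2). For $A\subseteq C$ we get
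\[
\Gamma(X\cap(A\times M^n),K)\simeq\Gamma(A,\Map(F_C,K))\simeq\Map(|A|\times F_C,K).\qedhere
\]
\end{proof}

We define $\pi_n(X,x)=\pi_n(|X|,x)$, and let $\Pi_1(X)$ be the fundamental groupoid of $|X|$. Taking Eilenberg--MacLane spaces for $K$ gives the following.

\begin{cor}\label{coh}
For every abelian group $A$, the o-minimal sheaf cohomology $H^*(X;A)$ is isomorphic to $H^*(|X|;A)$. It is invariant under elementary extensions and o-minimal expansions, and it is finitely generated if $X$ is definable and $A$ is finitely generated.
\end{cor}

Since $|U\cup V|$ is the homotopy pushout of $|U|$ and $|V|$ over $|U\cap V|$ for open definable $U,V$, the classical Seifert--van Kampen theorem applies to these groups. So does the Hurewicz theorem, in all degrees.

\begin{thm}\label{real}
Suppose that $(M,<)=(\RR,<)$. Then $|X|$ is naturally equivalent to the singular homotopy type $\Sing X$, for every locally definable space $X$.
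\end{thm}

\begin{proof}
The functor $U\mapsto\Map(\Sing U,K)$ is a sheaf on $X$, by the Seifert--van Kampen theorem in the form \cite[A.3.1]{HA}. It receives a map from the constant sheaf $K$, and this gives natural maps $\theta_U:\Sing U\to|U|$. Call $X$ \emph{standard} if $\theta_U$ is an equivalence for all open definable $U\subseteq X$; then $\theta_X$ is one as well. By Fact \ref{sheaves}(1), $X$ is standard as soon as each such $U$ is a finite union of open definable sets on which $\theta$ is an equivalence. In particular the property can be checked on an admissible cover, and we may assume $X\subseteq\RR^n$.

Open definable subsets of $\RR^k$ are standard. Indeed, by Theorem \ref{convex} and induction on $k$, they are finite unions of open sets all of whose successive projections have convex fibres. Such sets, if nonempty, are contractible by Lemma \ref{VB}. They are also topologically contractible, since a partition of unity gives a continuous section of each projection.

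Now choose a closed definable $\Sigma\subseteq X$ of least dimension such that $X\setminus\Sigma$ is standard. Suppose $\Sigma\neq\emptyset$ and let $k=\dim\Sigma$. By cell decomposition and (L1), all of $\Sigma$ except a set of smaller dimension is covered by finitely many open definable sets $X_1\subseteq X$ of the following form. After permuting coordinates, $X_1\subseteq T\times\RR^{n-k}$ with $T$ open in $\RR^k$; the set $Z=X_1\cap\Sigma$ is the graph of a continuous map $g$ on $T$; the set $X_1\setminus Z$ is locally acyclic over $T$; and the set $\Omega$ from the proof of Lemma \ref{point} projects onto $T$. We show that each $X_1$ is standard, which contradicts the choice of $\Sigma$. The case $k=n$ was treated above.

An open definable $W\subseteq X_1$ is the union of $W\setminus Z$ and a tube, and $X_1\setminus Z$ is standard. So it suffices to show that $\theta_V$ is an equivalence for each tube $V=V(\Lambda)$. Its projection $U$ is standard, and $|V|\simeq|U|$ by Claim \ref{basic}. It thus remains to prove that $V\cap Z\to V$ is a weak homotopy equivalence.

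Let $V'=V(\Lambda')$ with $\Lambda'\subseteq\Lambda$ hereditary, and let $I$ be an open box in the projection of $V'$. Use a subscript $I$ for parts lying over $I$. By Claim \ref{nested} and standardness of $X_1\setminus Z$, the inclusion $V'_I\setminus Z\to V_I\setminus Z$ is a weak homotopy equivalence. The open cover $V_I=V'_I\cup(V_I\setminus Z)$ then shows that $V'_I\to V_I$ is one too.

Let $\gamma:(\mathbb D,\partial\mathbb D)\to(V,V\cap Z)$ be a continuous map from a disc, and let $\delta>0$. Cover the compact projection of $\gamma(\mathbb D)$ by finitely many open boxes $I_i\subseteq U$, with $g(I_i)$ contained in an open box $\beta_i$ of diameter less than $\delta$. Put $V'=V(\Lambda[W])$, where $W=X_1\cap\bigcup_iI_i\times\beta_i$. This tube projects onto $\bigcup_iI_i$, and $\|x-g(t)\|<\delta$ for all $(t,x)\in V'$.

Triangulate $\mathbb D$ finely and deform $\gamma$ into $V'$, one skeleton at a time, keeping $\partial\mathbb D$ fixed. By the weak equivalences $V'_I\to V_I$, each simplex can be deformed over any box $I\subseteq\bigcup_iI_i$ which contains the projections of the simplex and of the tracks of its boundary. The sizes of the boxes needed grow by a bounded factor at each of the finitely many stages. So, for a fine enough triangulation, we obtain a homotopy in $V$ which changes the $T$-coordinate by less than $\delta$.

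Repeat this inside $V'$, and so on, with numbers $\delta_1,\delta_2,\dots$ whose sum is finite and less than the distance from the projection of $\gamma(\mathbb D)$ to $\RR^k\setminus U$. The $T$-coordinates converge uniformly, within a compact subset of $U$, and $\|x-g(t)\|$ tends uniformly to $0$. So the concatenation of these homotopies extends continuously to a homotopy in $V$, relative to $\partial\mathbb D$, from $\gamma$ to a map into $Z$. This completes the proof.
\end{proof}

\subsection{The monodromy and universal covering maps}\label{ss:mono}

A sheaf is \emph{locally constant} if it is constant on each member of some admissible cover. We also consider sheaves on the o-minimal site with values in an ordinary category $\mathsf C$ with small limits. There the constant sheaf with value $c$ is $U\mapsto c^{\pi_0(U)}$, where $\pi_0(U)$ is the finite set of components of $U$.

\begin{thm}\label{mono}
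Let $X$ be a locally definable space. Locally constant sheaves of homotopy types on $X$ are equivalent to local systems of homotopy types on $|X|$. For every category $\mathsf C$ with small limits, the category of locally constant $\mathsf C$-sheaves on $X$ is equivalent to the category of functors $\Pi_1(X)\to\mathsf C$.
\end{thm}

\begin{proof}
By \cite[A.1.8 and A.1.15]{HA}, the first assertion holds whenever the constant sheaf functor has a left adjoint; a local system $L$ then corresponds to the sheaf of sections of $L$ over the spaces $|U|$. The sheaves $G$ for which $K\mapsto\Map(G,K)$ is corepresentable are closed under colimits. By Theorem \ref{type} they include the generators $h_U$. So the left adjoint exists.

Restricting to discrete objects gives the second assertion for sets. Explicitly, $\Pi_1(X)$ is obtained from $\cV(X)^{\rm op}$ by inverting all arrows. A locally constant sheaf corresponds to its restriction to $\cV(X)$, and a functor $\Phi$ corresponds to the sheaf $U\mapsto\lim_{V\subseteq U}\Phi(V)$. The same formulas make sense in $\mathsf C$. One checks that they are well defined and mutually inverse by applying $\Hom(c,-)$ for every object $c$.
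\end{proof}

Call $X$ \emph{Lindel\"of} (resp.\ \emph{paracompact}) if it has a countable (resp.\ locally finite) admissible cover. Here locally finite means that each definable subset meets only finitely many members.

\begin{thm}\label{univ}
Let $X$ be a definably connected locally definable space and $x\in X$.
\begin{enumerate}
\item Locally definable covering maps of $X$ are equivalent to nonempty $\pi_1(X,x)$-sets. In particular there is a universal locally definable covering map $u:Y\to X$, and its group of deck transformations is $\pi_1(X,x)$.
\item If $X$ is definable, then $\pi_1(X,x)$ is finitely presented. If $X$ is Lindel\"of, then $\pi_1(X,x)$ is countable and $Y$ is Lindel\"of. If $X$ is paracompact, so is $Y$.
\item The map $u$ remains universal in every extension of $\MM$. If $(M,<)=(\RR,<)$, it is the topological universal covering map.
\end{enumerate}
\end{thm}

\begin{proof}
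(1) The locally definable sections of a covering map form a locally constant sheaf of sets. Conversely, let $L$ be such a sheaf with nonempty stalks, constant on the members of an admissible cover by sets $V\in\cV(X)$. Glue the sets $V\times L(V)$, taking the sheets $V\times\{s\}$ as charts. The intersection of two sheets corresponds to a union of components of some $V\cap V'$, so it is definable. This gives a locally definable covering map. The two constructions are mutually inverse, so Theorem \ref{mono} applies.

(2) The first statement follows from Theorem \ref{type}(2). If $X$ is Lindel\"of, then $|X|$ is a sequential colimit of finite complexes, so its fundamental group is countable. By (L2), a countable or locally finite admissible cover can be refined by one of the same kind consisting of members of $\cV(X)$. The sheets over these sets form a cover of $Y$ of the same kind. For local finiteness, note that a sheet meets only finitely many sheets over each $V'$, since $V\cap V'$ has finitely many components.

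(3) If a covering $Y'\to X$ corresponds to the sheaf $L$, then $\Gamma(Y',K)\simeq\Map(L,K)$. By Theorem \ref{mono}, $|Y'|$ is therefore the covering space of $|X|$ defined by $L$. So $Y'$ is universal exactly when $|Y'|$ is simply connected. Now apply Theorem \ref{type}(1) to $Y$. Over the reals, Theorem \ref{real} shows that $Y$ is simply connected. With (L2) it also shows that $X$ has a basis of weakly contractible open sets, so classical covering theory applies.
\end{proof}

\begin{nrmk}
Suppose that $\MM$ has definable Skolem functions and that $X$ is a definably connected locally definable manifold. By \cite[Subsection 3.2]{DEM}, the fundamental group defined by paths is the group of deck transformations of the universal locally definable covering map. By Theorem \ref{univ}(1) it is isomorphic to our $\pi_1(X,x)$. In particular it is finitely presented when $X$ is definable.
\end{nrmk}

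We end by showing that paths cannot be used in general. As in \cite{DEM}, a definable path is a finite concatenation of continuous definable maps on closed bounded intervals.

\begin{expl}\label{example}
Let $M=\mathbb Q\times\mathbb Q$ with the lexicographic order, let $f(q,r)=(q,r+1)$, and let $\MM=(M,<,f,f^{-1})$. Quantifiers are eliminated as for dense linear orders. So $\MM$ is o-minimal, and each definable function of one variable is piecewise constant or an integer power of $f$. Consider the open cell
\[
C=\{(x,y):x<y<f(x)\}.
\]
No point of $C$ satisfies $y=f^m(x)$ with $m\in\ZZ$. Hence every definable path in $C$ consists of finitely many horizontal and vertical segments. On $C$ the elements $x$ and $y$ have the same first rational coordinate, so this coordinate is constant along the path. Thus $C$ is definably connected but not definably path connected, and property (P1)(a) of \cite[Properties 3.1]{DEM} fails.

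Now let $a=(0,0)$, $b=(1,0)$ and $f^2(b)<d<e$, and let $P$ be the union of the open boxes
\[
(a,f(a))\times(a,e),\qquad (a,f(b))\times(d,e),\qquad (b,f(b))\times(b,e).
\]
The set $P$ has convex fibres over an interval, so it is contractible. The intersection $P\cap C$ consists of two cells $C_a$ and $C_b$, the parts of $C$ over $(a,f(a))$ and $(b,f(b))$. So the open set $X=P\cup C$ has $|X|\simeq S^1$. Its universal covering is obtained by gluing $P\times\ZZ$ to $C\times\ZZ$, by the identity over $C_a$ and by a shift over $C_b$.

A definable loop in $X$ is a finite concatenation of paths in $P$ and paths in $C$, and no path in $C$ joins $C_a$ to $C_b$. So every definable loop lifts to a loop. The covering is nontrivial, yet all definable loops act trivially on its fibres.
\end{expl}

\end{document}
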